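\documentclass[twoside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{lab}[prop]{}

\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\isoto}{\overset{\sim}{\to}}
\newcommand{\ratto}{\dashrightarrow}
\newcommand{\A}{{\mathbb{A}}}
\newcommand{\CC}{{\mathbb{C}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\scrD}{{\mathscr D}}
\newcommand{\scrI}{{\mathscr I}}
\newcommand{\scrO}{{\mathscr O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\reg}{\mathrm{reg}}
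\newcommand{\sing}{\mathrm{sing}}
\newcommand{\ol}{\overline}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\sa}{semi-algebraic}

\begin{document}

\title[Compatible completions beyond dimension two]
{Compatible completions of semi-algebraic sets\\ beyond dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $V$ be a normal quasi-projective $\R$-variety, and let $S\subset
V(\R)$ be \sa\ and regular at infinity. For surfaces, Plaumann and
Scheiderer constructed an $S$-compatible completion of $V$, which is
non-singular if $V$ is, and they asked whether this can be done in
higher dimensions. We prove that compatible completions exist for all
threefolds with isolated singularities, in particular for
$S\subset\R^3$. We also show that both assertions of the surface
theorem fail in every dimension $n\ge3$. There is a regular set in
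$\R^n$ whose compatible completions are all singular, and there is a
normal affine $n$-fold $V$ such that $V(\R)$ is regular and has no
compatible completion at all.
\end{abstract}

\maketitle


\section*{Introduction}

This paper is about the following question. Given a real variety $V$
and a \sa\ set $S\subset V(\R)$, can $V$ be completed in such a way
that the closure of $S$ meets each divisor at infinity either in a
Zariski dense subset or not at all?

Such completions were introduced by Plaumann and Scheiderer
\cite{PS1}, who called them $S$-compatible and used them to describe
the ring $B_V(S)$ of polynomials bounded on $S$. They proved existence
when $V$ is non-singular and $S=V(\R)$, and when $V$ is a normal
surface and $S$ is regular at infinity (\cite{PS1}, Thms.\ 4.1 and
4.5). For a non-singular surface their completion is non-singular.
From the surface case they deduced that $B_V(S)$ is finitely generated
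in dimension two.

Finite generation fails in dimension three, even for subsets of $\R^3$
(Krug \cite{Kr}, Mondal and Netzer \cite{MN}). Whether the existence
theorem extends to higher dimensions was left open in \cite{PS1},
Remark 4.6.1, and again in \cite{PS2}. We know of two results in this
direction. Sets defined by binomial inequalities, and the so-called
tentacles, have toric compatible completions \cite{PS2}. For arbitrary
regular $S$, Krug showed that a suitable \emph{open subvariety} of $V$
has a compatible completion (\cite{Kr}, Appendix). The passage to a
subvariety reflects the main difficulty. From dimension three on, the
boundary of $S$ can be singular along an unbounded set, and these
singularities cannot be resolved without changing $V$.

Our main result is that compatible completions exist nevertheless in
dimension three. It holds for every $S$ that is regular at infinity,
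provided that $\ol S$ meets the singular locus of $V$ in a compact set
(Thm.\ \ref{main}). No condition is imposed on the singularities of
the boundary of $S$. The result is sharp in two respects. The
completion cannot in general be non-singular, even for $V=\A^3$
(Thm.\ \ref{nosmooth}). And the hypothesis on the singular locus
cannot be dropped, even for $S=V(\R)$ (Thm.\ \ref{none}). Both
examples exist in all dimensions $\ge3$, so the question of
\cite{PS1}, as it was posed, has a negative answer. The case we do not
settle is that of non-singular $V$ of dimension $\ge4$, when singular
completions are allowed. There we only have a sufficient condition
(Thm.\ \ref{crit}).

The paper is organized as follows. In Sect.~2 we prove the sufficient
condition just mentioned, which asks that the boundary of $S$ have
simple normal crossings outside a compact set. In Sect.~3 we construct
blowing-ups of $\A^3$ with exactly prescribed exceptional divisors. In
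Sect.~4 they are used to attach compatible divisors to a threefold
until the condition of Sect.~2 is satisfied. Sect.~5 contains the two
counterexamples.


\section{Notations and conventions}

\begin{lab}
Varieties are reduced separated $\R$-schemes of finite type. Normal
varieties are understood to be connected. We use the terminology of
\cite{PS1}. A \sa\ set $S\subset V(\R)$ is \emph{regular} if it lies
in the closure of the interior of $S\cap V_\reg(\R)$. It is
\emph{regular at infinity} if it is the union of a regular \sa\ set
and a relatively compact one. The boundary of $S$ in $V(\R)$ is
$\partial S$. When $V$ is open and dense in $X$, we write $\ol S$ for
the euclidean closure of $S$ in $X(\R)$, and $\ol H$ for the Zariski
closure in $X$ of a subvariety $H$ of $V$. The variety $X$ will be
clear from the context. Equivalent valuations are identified.
\end{lab}

\begin{lab}\label{compat}
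Let $V$ be open and dense in $X$, and let $Z\subset X\setminus V$ be a
prime divisor for which $\scrO_{X,Z}$ is a discrete valuation ring,
with valuation $v_Z$. We call $Z$ \emph{compatible} (with $S$) if
$\ol S\cap Z(\R)$ is Zariski dense in $Z$. This can be tested near the
generic point of $Z$, so it depends only on $v_Z$. Suppose that $Z$ is
compatible and that $f\in\R(V)^*$ is bounded on $S$ outside a proper
subvariety of $V$. Then $v_Z(f)\ge0$, as one sees by approaching a
general point of $\ol S\cap Z(\R)$ from within $S$.

A \emph{completion} of $V$ is a complete variety $X$ containing $V$ as
a dense open subset. It is \emph{$S$-compatible} if, for each
irreducible component $Z$ of $X\setminus V$, the ring $\scrO_{X,Z}$ is
a discrete valuation ring and $Z$ is either compatible or disjoint
from $\ol S$. Replacing $S$ by its closure, or changing it inside a
compact subset of $V(\R)$, does not affect this notion. So a set that
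is regular at infinity may be assumed closed and regular.
\end{lab}

\begin{lab}\label{bdd}
Let $V$ be affine, let $X$ be a normal $S$-compatible completion, and
let $U$ arise from $X$ by removing the components of $X\setminus V$
that miss $\ol S$. Then $\ol S\subset U(\R)$, and restriction is an
isomorphism from $\scrO(U)$ onto
$B_V(S)=\{f\in\R[V]\colon f|_S\text{ is bounded}\}$
(\cite{PS1}, Thm.\ 3.8).
\end{lab}

\begin{lab}\label{res}
For a reduced divisor $B$ on a normal variety $X$, let $N(X,B)$ be the
closed set of points at which $X$ is singular or $B$ fails to have
simple normal crossings. It has codimension $\ge2$. We use the
following form of Hironaka's theorem, due to Szab\'o \cite{Sz} and to
Bierstone and Milman (see \cite{BM}, Sect.~3, and \cite{Ko}, Thm.\
10.45). There is a finite sequence of blowing-ups, with centres over
$N(X,B)$, after which the variety is non-singular, and the strict
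transform of $B$ together with the exceptional locus is a divisor with
simple normal crossings.
\end{lab}

\begin{lem}\label{relres}
Let $X$ be a normal projective completion of $U$, let $B\supset
X\setminus U$ be a reduced divisor on $X$, and let $F\subset X$ be a
proper closed subset containing $N(X,B)\cap U$. There is a birational
morphism $\pi\colon X'\to X$, with $X'$ normal and projective, such
that $\pi$ is an isomorphism over $U$ and over $X\setminus N(X,B)$,
and such that $N(X',\pi^{-1}(B))\subset\pi^{-1}(F)$.
\end{lem}

\begin{proof}
Apply \ref{res} to $X\setminus F$, at each stage blowing up the
closure of the centre, and normalize at the end. All these closures
lie over the closed set $N(X,B)\setminus U$.
\end{proof}


\section{A criterion in arbitrary dimension}

The following observation underlies the constructions in \cite{PS1}
and \cite{Kr}:

\begin{lem}\label{orthant}
Let $X$ be normal, let $V\subset X$ be the complement of a divisor,
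and let $S\subset V(\R)$ be closed and regular. Let $B$ be a reduced
divisor on $X$ containing $X\setminus V$ and $\partial S$. If
$p\in\ol S$ and $p\notin N(X,B)$, then all components of
$X\setminus V$ through $p$ are compatible.
\end{lem}

\begin{proof}
Take a small coordinate cube around $p$ in which the components of $B$
are coordinate hyperplanes. Each connected component of the complement
of $B$ in the cube lies in $S$ or misses $S$. Since $S$ is regular,
one of them lies in $S$. Its closure contains an open piece of each of
the hyperplanes.
\end{proof}

\begin{thm}\label{crit}
Let $U$ be a normal quasi-projective variety, let $S\subset U(\R)$ be
closed and regular, and let $H$ be a reduced divisor on $U$ containing
$\partial S$. If $S\cap N(U,H)$ is compact, then $U$ has a normal
projective $S$-compatible completion. It can be taken non-singular if
$U$ is non-singular.
\end{thm}

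\begin{proof}
Put $N=N(U,H)$. Choose a normal projective completion $X_0$ for which
$X_0\setminus U$ is the support of an effective Cartier divisor $D$,
and let $\scrI$ be the ideal sheaf of $\ol N$. We first separate $N$
from $S$ at infinity.

Let $p\in D(\R)$. On an affine neighbourhood of $p$, let $t$ be an
equation of $D$ and let $f_1,\dots,f_r$ generate $\scrI$. In it choose
a compact \sa\ neighbourhood $K$ of $p$ that misses the compact set
$S\cap N$. Every common zero of the $f_i$ in $K\cap\ol S$ is a zero of
$t$. By the \L ojasiewicz inequality (\cite{BCR}, Cor.\ 2.6.7), for
every large $l$ there is $c>0$ with $|t|^l\le c\max_i|f_i|$ on
$K\cap\ol S$. The interiors of finitely many such $K$ cover $D(\R)$,
and we fix one $l$ for all of them.

The blowing-up of $\scrI+\scrO(-lD)$ does not change $U$. Locally it
is the closure of the graph of
$(z_0:\cdots:z_r)=(t^l:f_1:\cdots:f_r)$. On the closure of $N$ we have
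$z_1=\cdots=z_r=0$. On the closure of $S$, over the interior of $K$,
we have $|z_0|\le c\max_{i\ge1}|z_i|$. Hence $\ol N\cap\ol S\subset U$
holds in the normalized blowing-up $X_1$.

Now apply Lemma \ref{relres} to $X_1$, with $F=\ol N$ and $B=\ol H\cup
(X_1\setminus U)$. In the resulting completion $X$, Lemma
\ref{orthant} applies at every point of $\ol S\setminus U$. So $X$ is
$S$-compatible. If $U$ is non-singular, apply Lemma \ref{relres} once
more, with $F=\emptyset$ and $B=X\setminus U$. This removes the
singularities of $X$ and changes nothing near $\ol S$.
\end{proof}

\begin{rem}
On a normal surface the set $N(U,H)$ is finite. For non-singular $U$
and $S=U(\R)$ we can take $H=\emptyset$. So Theorem \ref{crit}
contains Thm.\ 4.5 of \cite{PS1}, and also the quasi-projective case
of Thm.\ 4.1 there.
\end{rem}


\section{Blowing up with prescribed exceptional divisors}

When a singular curve of $\partial S$ runs off to infinity, every
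boundary divisor through its end point has to be compatible. We
therefore need to create given divisors without creating any others.
This section does so for a class of valuations of $\R(t,x,y)$.

\begin{lab}\label{discs}
Let $A=\R[t,x]$. For $e\ge1$ put $A_e=\CC[t^{1/e},x^{1/e}]$, let $K_e$
be its field of fractions, and let $\ord$ be the order in $t$ on
$K_e$, with $\ord(t)=1$. The Galois group $G$ of $K_e$ over $\R(t,x)$
has order $2e^2$. It preserves $A_e$ and $\ord$, and $A_e^G=A$.

By a \emph{disc} we mean a set $D=\{b\in K_e\colon\ord(b-a)\ge\mu\}$
with $a\in A_e$ and $0<\mu\in\frac1e\Z$. It determines a valuation
$v_D=v_{a,\mu}$ of $K_e(y)$ by
\begin{equation}\label{vamu}
v_{a,\mu}\Bigl(\sum_ic_i(y-a)^i\Bigr)\>=\>
\min_i\,\bigl(\ord(c_i)+i\mu\bigr).
\end{equation}
Its residue field is $\CC(x^{1/e})(\theta)$, where $\theta$ is the
residue of $(y-a)/t^\mu$. Two discs are disjoint or nested, and
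$D\subset D'$ implies $v_D\ge v_{D'}$ on $K_e[y]$. The restriction to
$\R(t,x,y)$ of some $v_D$, for some $e$, will be called an
\emph{integral disc valuation}. The word integral refers to the
requirement that the centre $a$ lie in $A_e$ and not merely in $K_e$.
\end{lab}

The first lemma says that a finite union of discs is a polynomial
lemniscate. This is familiar from non-archimedean capacity theory
(c.f.\ \cite{Ru}). We include the proof since the ring of coefficients
matters.

\begin{lem}\label{lemn}
Let $\scrD\ne\emptyset$ be a finite $G$-stable set of pairwise
disjoint discs. There are a monic $g\in A[y]$ of positive degree and
an integer $c\ge1$ such that $\varphi=g/t^c$ has the following
property: The $v_D$ with $D\in\scrD$ are exactly the extensions to
$K_e(y)$ of the $t$-adic valuation of the polynomial ring
$A[\varphi]$.
\end{lem}

\begin{proof}
Let $D_1,\dots,D_r$ be the discs, with data $(a_i,\mu_i)$, and put
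$m_{ki}=v_{D_k}(y-a_i)$. Then $m_{kk}=\mu_k$, and
$m_{ki}=\ord(a_k-a_i)<\mu_k$ for $i\ne k$. We claim, for any disjoint
discs, that there are positive rationals $n_i$ for which
$\sum_in_im_{ki}$ is independent of $k$. For $r=1$ there is nothing to
prove. For $r>1$ let $\nu$ be the least of the $m_{ki}$. The
equivalence relation $m_{ki}>\nu$ has at least two classes. By
induction and rescaling we can choose the $n_i$ in each class $I$ so
that $\sum_{i\in I}n_i(m_{ki}-\nu)=1$ for all $k\in I$. Then
$\sum_in_im_{ki}=1+\nu\sum_in_i$ for all $k$, as claimed.

Clear the denominators of the $n_i$, and let $g$ be the product of the
$\sigma\bigl(\prod_i(y-a_i)^{n_i}\bigr)$ for $\sigma\in G$. Then
$g\in A[y]$ is monic, and $c=v_D(g)$ is a positive integer independent
of $D\in\scrD$. Let $d_D\ge1$ be the number of roots of $g$ in $D$,
counted with multiplicity. The residue of $\varphi$ under $v_D$ is a
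polynomial of degree $d_D$ in $\theta$. So $v_D$ extends the order in
$t$ on $A_e[\varphi]$, with residue degree $d_D$. Since
$\sum_Dd_D=\deg(g)=[K_e(y):K_e(\varphi)]$, the fundamental inequality
leaves no room for further extensions. Finally, the order in $t$ on
$A_e[\varphi]$ is the only extension to $K_e(\varphi)$ of the $t$-adic
valuation of $A[\varphi]$.
\end{proof}

\begin{prop}\label{extract}
Let $\Sigma$ be a finite set of integral disc valuations. There is an
ideal $J\subset A[y]$, containing a power of $t$, whose normalized
blowing-up $W\to\A^3$ has the following properties:
\begin{itemize}
\item[(a)]
Apart from the strict transform $Z'$ of the plane $t=0$, the
components of $\{t=0\}$ in $W$ correspond exactly to the valuations in
$\Sigma$.
\item[(b)]
There is $\varphi\in A[y,t^{-1}]$, with $v(\varphi)\ge0$ for all
$v\in\Sigma$, which defines a morphism $W\to\P^1$ sending $Z'$ to
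$\infty$.
\end{itemize}
\end{prop}

\begin{proof}
If $\Sigma=\emptyset$, take $J=(1)$ and $\varphi=1/t$. Otherwise
choose a disc for each $v\in\Sigma$, with a common $e$, and let
$\scrD$ consist of these discs and their $G$-conjugates. Let $\scrD_1$
be the set of maximal discs in $\scrD$, let $\scrD_2$ be the set of
maximal discs in $\scrD\setminus\scrD_1$, and so on, up to the last
non-empty set $\scrD_r$. Lemma \ref{lemn} gives a function
$\varphi_j=g_j/t^{c_j}$ for each $\scrD_j$. For $i\le j$, every
$D\in\scrD_j$ lies in a disc of $\scrD_i$, and therefore
\begin{equation}\label{nested}
v_D(\varphi_i)\ge0\qquad(D\in\scrD_j,\ i\le j).
\end{equation}

The main point is that $y,\varphi_1,\dots,\varphi_j$ are integral over
$A[\varphi_j]$. For $y$ this follows from $g_j(y)=t^{c_j}\varphi_j$.
Hence $\varphi_i$ is integral over $A[\varphi_j,t^{-1}]$, and this
normal ring contains the coefficients of the minimal polynomial of
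$\varphi_i$ over $\R(t,x,\varphi_j)$. For $i\le j$ these coefficients
have non-negative $t$-adic value, by \eqref{nested} and Lemma
\ref{lemn}. So they lie in $A[\varphi_j]$.

Put $J=\prod_j(g_j,t^{c_j})$. Then $W$ is the normalization of the
closure of the graph of
$(\varphi_1,\dots,\varphi_r)\colon\A^3\ratto(\P^1)^r$, and (b) holds
with $\varphi=\varphi_1$. Let $v$ be a valuation of $\R(t,x,y)$ with
$v\ge0$ on $A[y]$ and $v(t)>0$. Its centre on $W$ is a divisor if and
only if the residues of $x$, of $y$ and of those $\varphi_j$ with
$v(\varphi_j)\ge0$ generate a field of transcendence degree two over
$\R$.

If $v$ comes from $\scrD_j$, the residues of $x$ and $\varphi_j$ are
algebraically independent, so the centre is a divisor. Conversely, let
the centre be a divisor. If $v(\varphi_j)<0$ for all $j$, then the
residues of $x$ and $y$ are independent, and the divisor is $Z'$.
Otherwise let $j$ be the largest index with $v(\varphi_j)\ge0$. By the
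integrality just proved, the residues of $x$ and $\varphi_j$ are
independent. So $v$ extends the $t$-adic valuation of $A[\varphi_j]$,
and $v\in\Sigma$ by Lemma \ref{lemn}.
\end{proof}

To recognize integral disc valuations we will use a classical fact
about plane branches (c.f.\ \cite{CA}, Ch.~5). Here $v_{a,\mu}$ is
defined by \eqref{vamu} for any Puiseux series $a$ in $t$.

\begin{lem}\label{trunc}
Let $k$ be an algebraically closed field of characteristic zero, and
let $b\in k[[t^{1/e}]]$. Let $p_0,p_1,\dots$ be the successive
infinitely near points on the branch $y=b$ in $\Spec k[[t]][y]$, with
$p_0=(0,b(0))$. The exceptional divisor obtained by blowing up $p_i$
has valuation $v_{a,\mu}$, for some finite partial sum $a$ of $b$ and
some rational $\mu>0$.
\end{lem}

\begin{proof}
Call $p_i$ free if only one component of $\{t=0\}$ passes through it.
We show inductively that a free point has formal coordinates
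$\tau=t^{1/n}$ and $\theta=(y-a)/t^\nu$, where $0\le\nu\in\frac1n\Z$
and $a\in k[\tau]$ is the sum of the terms of $b$ of exponent
$\le\nu$. For $p_0$ take $n=1$ and $\nu=0$.

Given such coordinates at $p_i$, the branch is
$\theta=\beta:=(b-a)/t^\nu$. Write $\min\{1,\ord_\tau\beta\}=r/s$ in
lowest terms, and let $c$ be the coefficient of $\tau^{r/s}$ in
$\beta$. The blowing-ups from $p_i$ up to the next free point $p_j$
are toric in $\tau,\theta$. They follow Euclid's algorithm and end
with the divisor on which $\tau,\theta$ have orders $s,r$. Their
valuations are monomial in $\tau,\theta$, hence of the form
$v_{a,\mu}$ with $\mu>\nu$.

It remains to see that $\tau^{1/s}$ and $\theta\tau^{-r/s}-c$ are
formal coordinates at $p_j$. This is clear if $r=s=1$. Otherwise
$c\ne0$, and $p_j$ is the point $u=0$, $w=c^s$ of a toric chart
$\tau=u^sw^l$, $\theta=u^rw^m$ with $sm-rl=1$. There
$\tau^{1/s}=uw^{l/s}$ and $\theta\tau^{-r/s}=w^{1/s}$, where $w^{1/s}$
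is the root with value $c$ at $p_j$. This proves the assertion.
\end{proof}


\section{Existence of compatible completions in dimension three}

\begin{thm}\label{main}
Let $V$ be a normal quasi-projective $\R$-variety of dimension three,
and let $S\subset V(\R)$ be \sa\ and regular at infinity. Assume that
the closure of $S$ in $V(\R)$ meets $V_\sing$ in a compact set. Then
$V$ has a normal projective completion which is compatible with $S$.
\end{thm}

The assumption on $V_\sing$ always holds when $V$ has isolated
singularities. We prove the theorem by enlarging $V$ to a variety to
which Theorem \ref{crit} applies.

\begin{lab}\label{prep}
We may assume $S$ closed and regular. Fix a reduced divisor $H$ on $V$
containing $\partial S$. Let $P$ be the union of the curves in
$N(V,H)$ that do not lie in $V_\sing$. Then $P\subset H$, and $N(V,H)$
consists of $P$, $V_\sing$ and finitely many points.

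Choose a normal projective completion $X_0$ of $V$ whose boundary is
the support of an effective Cartier divisor. The closures of $P$ and
$V_\sing$ have finitely many common points outside $V$. We separate
them there by blowing up the sum of their ideals at these points, and
normalizing. By Lemma \ref{relres}, with $F$ the closure of $V_\sing$,
we may assume that $X_0$ is non-singular and $X_0\setminus V$ has
simple normal crossings near the finite set $\ol P\setminus V$. After
repeatedly blowing up the points of this set, both $\ol P$ and
$X_0\setminus V$ are non-singular there and meet transversally.

At each real point $q$ of $\ol P\setminus V$ we thus have a regular
system of parameters $t,x,y$ in which $X_0\setminus V$ is $\{t=0\}$
and $\ol P$ is $\{x=y=0\}$. Blowing up $q$ reproduces this situation,
with new parameters $t$, $x/t$, $y/t$. We call this a \emph{step}, and
we denote the new point and parameters again by $q$ and $t,x,y$.
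\end{lab}

\begin{lem}\label{jung}
After a linear change of $x,y$ and finitely many steps, $\ol H$ is
defined at $q$ by a Weierstrass polynomial
$$\prod_{i=1}^m\bigl(y-x\,\alpha_i(t,x)\bigr),\qquad
\alpha_i\in\CC\{t^{1/e},x^{1/e}\},$$
whose discriminant is a monomial in $t,x$ times a unit.
\end{lem}

\begin{proof}
Expand a reduced local equation of $\ol H$ as $h=\sum_{k\ge m}h_k$,
where $h_k\in\R\{t\}[x,y]$ is a form of degree $k$ in $x,y$ and
$h_m\ne0$. Write $h_m=t^l\bigl(F(x,y)+t(\cdots)\bigr)$ with $F\ne0$.
After a linear change we have $F(0,1)\ne0$. After $j>l$ steps the
equation of $\ol H$ is $t^{-jm-l}h(t,t^jx,t^jy)$. This series lies in
$(x,y)^m$ and is congruent to $F$ modulo $t$. By Weierstrass
preparation we can replace it by
$y^m+\sum_{k=1}^mc_k(t,x)\,y^{m-k}$, where $x^k$ divides $c_k$.
Further steps preserve this shape.

The discriminant $\delta(t,x)$ is non-zero, say
$\delta=x^r\bigl(t^su(t)+x(\cdots)\bigr)$ with $u(0)\ne0$. After $j>s$
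further steps it becomes $t^{-jm(m-1)}\delta(t,t^jx)$, which is a
monomial times a unit. By the Abhyankar--Jung theorem (see \cite{PR},
Prop.\ 2.1), a Weierstrass polynomial over $\CC\{t,x\}$ with such a
discriminant has its roots in $\CC\{t^{1/e},x^{1/e}\}$ for some $e$.
The roots are divisible by $x$, since this ring is normal and $x^k$
divides $c_k$.
\end{proof}

\begin{lab}\label{planes}
At each $q$ we make one more step, and we let $Z_q$ be the part of the
last exceptional divisor that lies in the chart with the new
coordinates $t,x,y$. Put
$$U_0\>=\>V\cup\bigcup_qZ_q.$$
This is an open subset of the blown-up variety, and it contains all
real points of the projective curve $\ol P$. The $Z_q$ are pairwise
disjoint.

Fix $Z=Z_q$. On a Zariski neighbourhood of $Z$, the map $(t,x,y)$ to
$\A^3$ is \'etale, and it maps $Z=\{t=0\}$ isomorphically onto the
plane $t=0$. Hence the ideal sheaves on $U_0$ that are trivial outside
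$Z$ correspond to the ideals of $\R[t,x,y]$ that contain a power of
$t$. Their normalized blowing-ups correspond under \'etale pull-back,
and have the same divisors over $t=0$. We make these identifications
without further mention.

Along $Z$, the surface $\ol H$ has the equation $\prod_i(y-b_i)$,
where
\begin{equation}\label{roots}
b_i\>=\>x\,\alpha_i(t,tx)\>\in\>\CC[x^{1/e}][[t^{1/e}]].
\end{equation}
This holds formally, and it holds analytically when $x,y$ are bounded
and $t$ is small. In this range the $b_i$ take distinct values for
$tx\ne0$. On each of the four open quadrants of the real
$(t,x)$-plane, fix determinations of $t^{1/e}$ and $x^{1/e}$. Then
each $b_i$ is real everywhere or nowhere on the quadrant. The graphs
of the real $b_i$ cut the cylinder over the quadrant into open
\emph{bands}. A band is \emph{inner} if it lies between two graphs,
and \emph{outer} otherwise. Each band lies in $S$ or misses $S$. Since
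$S$ is regular, the bands contained in $S$ are dense in $S$ near
$Z(\R)$.
\end{lab}

\begin{prop}\label{cap}
There are a normal variety $U_1$, a projective morphism
$\rho\colon U_1\to U_0$ which is an isomorphism over $V$, and a finite
set $\Phi$ of closed points of $U_0\setminus V$, such that the
following hold, with $B_1=\ol H\cup(U_1\setminus V)$:
\begin{itemize}
\item[(a)]
$\ol S\cap N(U_1,B_1)\subset V\cup\rho^{-1}(\Phi)$;
\item[(b)]
every component of the divisor $U_1\setminus V$ is compatible or
disjoint from $\ol S$.
\end{itemize}
\end{prop}

\begin{proof}
We can treat each $Z=Z_q$ separately. By \eqref{roots}, the curve
$\Gamma=Z\cap\ol H$ is finite over the $x$-axis. Let $\gamma$ run
through the generic points of $\Gamma$. The rings $\scrO_{U_0,\gamma}$
are regular of dimension two. Over them we give $\ol H\cup Z$ simple
normal crossings, by successively blowing up closed points that lie on
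the strict transform of $\ol H$. Blowing up the closures of these
points and normalizing, we get $\sigma\colon Y\to U_0$, an isomorphism
outside $\Gamma$. Let $\Sigma$ be the set of \emph{compatible}
exceptional divisors of $\sigma$ whose generic point lies over some
$\gamma$. Let $\Delta$ be the union of all other exceptional divisors
of $\sigma$.

Let $k$ be an algebraic closure of $\R(x)$. After $t$-adic completion
and extension of scalars from $\R(x)$ to $k$, the points blown up over
$\gamma$ become infinitely near points on the branches $y=b_i$ in
$\Spec k[[t]][y]$. By \eqref{roots}, the partial sums of the $b_i$ lie
in $A_e$. So Lemma \ref{trunc} shows that the valuations of the
divisors in $\Sigma$ are integral disc valuations. Let
$\rho\colon U_1\to U_0$ and $\varphi$ be given by Proposition
\ref{extract} for these valuations. As $U_0$ is non-singular along
$Z$, the exceptional locus of $\rho$ has pure codimension one. So
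$\rho$ is an isomorphism outside $\Gamma$ as well.

(a)
Over $\Spec\scrO_{U_0,\gamma}$, both $Y$ and $U_1$ become normal
two-dimensional schemes, proper and birational over the base, and
every exceptional curve of the second occurs on the first. By
Zariski's main theorem, $\lambda\colon Y\ratto U_1$ is a morphism
there, and a local isomorphism outside $\Delta$. A constructible
subset of $\Gamma$ that contains no $\gamma$ is finite. So there is a
finite set $\Phi\subset Z$ such that, over $Z\setminus\Phi$,
\begin{enumerate}
\item
$Y$ is non-singular and $\sigma^{-1}(\ol H\cup Z)$ has simple normal
crossings;
\item
$\lambda$ is a morphism, and a local isomorphism outside $\Delta$.
\end{enumerate}
We also include in $\Phi$ the closed points to which $\sigma$
contracts a divisor. By (1) and Lemma \ref{orthant}, we then have:
\begin{enumerate}
\item[(3)]
If $p\in\ol S\subset Y(\R)$ lies over $Z\setminus\Phi$, all components
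of $Y\setminus V$ through $p$ are compatible. In particular,
$p\notin\Delta$.
\end{enumerate}
Since $\lambda$ is proper over $U_0\setminus\Phi$, each point of
$\ol S\subset U_1(\R)$ over $Z\setminus\Phi$ is the image of such a
point $p$. By (1)--(3) it does not belong to $N(U_1,B_1)$.

(b)
The divisors in $\Sigma$ are compatible, so only the strict transform
$Z'\subset U_1$ of $Z$ has to be considered. Assume that $Z$ is not
compatible. Since $\varphi$ is a morphism to $\P^1$ near $Z'$ with
$\varphi(Z')=\infty$, it suffices to show that $\varphi$ is bounded on
$S$ near every point of $Z(\R)$.

Let $p$ be as in (3). All components of $Y\setminus V$ through $p$
now belong to $\Sigma$. So $\varphi$ has no pole through $p$, and it
is regular at $p$. As $\sigma$ is proper, $\varphi$ is bounded on $S$
near every point of $Z(\R)\setminus\Phi$.

The closure of an outer band contains an open subset of $Z(\R)$. So
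all bands in $S$ are inner. Consider one of them, lying between $b_i$
and $b_j$. For $0\le\theta\le1$ we have a convergent expansion
$$\varphi\bigl(t,\,x,\,(1-\theta)b_i+\theta b_j\bigr)\>=\>
\sum_{l\ge l_0}c_l(x^{1/e},\theta)\,t^{l/e},$$
where the $c_l$ are polynomials, by \eqref{roots}. Fix $\theta$, and
fix $x\ne0$ of the appropriate sign and different from the
$x$-coordinates of the points of $\Phi$. As $t\to0$ within the
quadrant, the corresponding point of $S$ tends to a point of
$Z(\R)\setminus\Phi$, so the series stays bounded. Hence
$c_l(x^{1/e},\theta)=0$ for $l<0$. These pairs $(x^{1/e},\theta)$ are
Zariski dense, so $c_l=0$ for all $l<0$. Thus $\varphi$ is bounded on
the band whenever $x$ is bounded and $t$ is small. Since there are
finitely many bands, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ arise from $U_1$ by removing the components of
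$U_1\setminus V$ that miss $\ol S$, and let $T$ be the closure of $S$
in $U_1(\R)$. Then $T$ is a closed regular subset of $U(\R)$, and its
boundary lies in $B=B_1\cap U$. The set
$T\cap N(U,B)=T\cap N(U_1,B_1)$ is closed in $U_1(\R)$. By \ref{prep}
and \ref{cap}(a) it is covered by $S\cap V_\sing$, by a finite set,
and by the real points of $\rho^{-1}(\ol P\cup\Phi)$. The last set is
compact, since $\rho$ is proper and $U_0$ contains the compact set
$\ol P(\R)$. So $T\cap N(U,B)$ is compact.

By Theorem \ref{crit}, $U$ has a normal projective $T$-compatible
completion $X$. The sets $S$ and $T$ have the same closure in $X(\R)$.
Each component of $X\setminus V$ is a component of $X\setminus U$ or
the closure of a component of $U\setminus V$. The latter are
compatible by \ref{cap}(b). Hence $X$ is an $S$-compatible completion
of $V$.
\end{proof}

Together with \ref{bdd} we obtain:

\begin{cor}
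Let $V$ be a normal affine threefold with isolated singularities, and
let $S\subset V(\R)$ be regular at infinity. Then $V$ is open in a
normal quasi-projective variety $U$ such that $S$ is relatively
compact in $U(\R)$ and $\scrO(U)\isoto B_V(S)$.
\qed
\end{cor}

\begin{example}\label{umbrella}
Suppose that $S$ is given near $Z$ by $t>0$ and
$tx^2\le y^2\le2tx^2$. Then $\Gamma$ is the line $t=y=0$, and $\sigma$
has two exceptional divisors over its generic point, with valuations
$v_{0,1}$ and $v_{0,1/2}$. Only the second is compatible. We can take
$\varphi=y^2/t$, and the part of $U$ over $Z$ lies in the chart
$y^2=t\varphi$, which is singular along a line. We will now see that
singularities cannot be avoided here.
\end{example}


\section{Non-existence of compatible completions}

\begin{thm}\label{nosmooth}
For every $n\ge3$ there is a regular basic closed set $S\subset\R^n$
such that no $S$-compatible completion of $\A^n$ is locally factorial.
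In particular, none is non-singular.
\end{thm}

\begin{proof}
Use coordinates $u,t,y,z_4,\dots,z_n$ on $\A^n$, put $x=ut-1$, and
define $S$ by
$$-t\le x\le t\le1,\qquad tx^2\le y^2\le2tx^2,\qquad
z_i^2\le1\quad(i=4,\dots,n).$$
We have $t>0$ on $S$, and $t,x,y,z_4,\dots,z_n$ are coordinates on
$\{t>0\}$. In these coordinates it is clear that $S$ is regular.

Suppose that $X$ is a locally factorial $S$-compatible completion, and
let $U$ be as in \ref{bdd}. Then $t,x\in\scrO(U)$. The curve
$\gamma(s)=(1/s,s,0,\dots,0)$ lies in $S$ for $0<s\le1$, and it
extends to a morphism $\gamma\colon\A^1\to X$. The point $q=\gamma(0)$
lies in $\ol S\subset U$, and $x(q)=0$. On the hyperplane $t=0$ of
$\A^n$ we have $x=-1$, so its closure misses $q$. Hence every
component $Z$ of $\mathrm{div}(t)$ through $q$ is a component of
$U\setminus\A^n$, and is compatible.

The function $y^2/(tx^2)$ takes values in $[1,2]$ on
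$S\cap\{x\ne0\}$. By \ref{compat} it has order zero along $Z$, so
$v_Z(t)$ is even. As $\scrO_{X,q}$ is factorial, $t$ is a unit times a
square in this ring. But $t\circ\gamma=s$ has a simple zero at $s=0$,
a contradiction.
\end{proof}

\begin{thm}\label{none}
For every $n\ge3$ there is a normal affine $\R$-variety $V$ of
dimension $n$ such that $V(\R)$ is regular, and such that no
completion of $V$ is compatible with $V(\R)$. For $n=3$, the singular
locus of $V$ is a non-singular curve.
\end{thm}

\begin{lab}
Let $E\subset\P^2$ be the elliptic curve $y^2z=x^3-2z^3$, with origin
$O=(0:1:0)$, and let $Q=(3:5:1)$. The point $2Q$ has $x/z=129/100$.
Rational torsion points have integer coordinates (Nagell--Lutz, see
\cite{Si}, Cor.\ VIII.7.2), so $Q$ has infinite order. The use of a
non-torsion point and the cone over a cubic goes back to Rees
\cite{Re}. A related phenomenon is Cutkosky's two-dimensional normal
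local ring in which no ideal primary to the maximal ideal has just one
Rees valuation \cite{Cu}. The obstruction we need is the following.
\end{lab}

\begin{lem}\label{abel}
Let $U$ be a normal variety, and let $t,x,y,z\in\scrO(U)$ be non-zero
functions such that $\psi=(x:y:z)$ is a rational map $U\ratto E$.
Assume that $\psi$ maps every component of $\{t=0\}$ to $Q$, and that
every prime divisor in $\{x=y=z=0\}$ is such a component. Then $\psi$
is defined at every point of $\{t=0\}$.
\end{lem}

\begin{proof}
Suppose that $\psi$ is not defined at a closed point $q$ with
$t(q)=0$. Let $W\subset U\times E$ be the closure of the graph of
$\psi$. By Zariski's main theorem the fibre of $W$ over $q$ is not
finite, so it is $\{q\}\times E$. Let $W_0$ be a component of the
divisor $\{t=0\}$ on $W$ that contains this fibre. Since $W_0$
dominates $E$, the hypothesis shows that its image $\Gamma$ in $U$ is
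not a divisor. So $\Gamma$ has codimension two, and
$W_0=\Gamma\times E$.

Put $k=\R(\Gamma)$. Take a resolution of singularities of $W$, and let
$Y$ be its base change to $\Spec\scrO_{U,\Gamma}$. This is a regular
two-dimensional scheme on which $\psi$ is a morphism. The components
$C_1,\dots,C_r$ of its closed fibre are proper curves over $k$. They
come with $k$-morphisms $\psi_i\colon C_i\to E_k$. Since
$W_0=\Gamma\times E$, at least one $\psi_i$ is surjective. For a
divisor $D$ on $Y$ and for $C=\sum_in_iC_i$, push-forward of
zero-cycles defines
$$\langle D,C\rangle\>=\>\sum_in_i\,(\psi_i)_*\,
c_1\bigl(\scrO_Y(D)|_{C_i}\bigr)\>\in\>\Pic(E_k)/\Z Q.$$
This is bilinear and depends only on the linear equivalence class of
$D$. We have $\langle C_i,C_j\rangle=\langle C_j,C_i\rangle$, since
for $i\ne j$ both are the image of the intersection cycle of $C_i$ and
$C_j$. If $D$ is the strict transform of a component of
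$\{t=0\}\subset U$, then $\psi(D)=Q$, and so $\langle D,C_i\rangle=0$
for all $i$.

The ideal $(x,y,z)\scrO_Y$ is invertible and isomorphic to
$\psi^*\scrO_E(1)$. Write
$$\mathrm{div}(t)=D+C,\qquad(x,y,z)\scrO_Y=\scrO_Y(-D'-C'),$$
where $C,C'$ are combinations of the $C_i$, and $D,D'$ contain no
$C_i$. By hypothesis, $D$ and $D'$ consist of strict transforms of
components of $\{t=0\}$. Therefore
$$\langle D'+C',C\rangle\>=\>\langle C',C\rangle\>=\>
\langle C,C'\rangle\>=\>\langle D+C,C'\rangle\>=\>0.$$
Write $C=\sum_in_iC_i$. All $n_i$ are positive, since $t$ vanishes on
$\Gamma$. So $d=\sum_in_i\deg(\psi_i)$ is positive, where constant
maps have degree zero. By the projection formula,
$\langle D'+C',C\rangle$ is the class of $\scrO_E(-d)$. Comparing
degrees we get $3d\,O\sim3d\,Q$ on $E_k$. So $Q$ is a torsion point, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{none}]
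Let $V_3\subset\A^6$ be given, in coordinates $u,t,x,y,z,w$, by
\begin{gather*}
(1+u^2)\,t=1,\qquad y^2z=x^3-2z^3,\\
w^2+(x-3z)^2+(y-5z)^2+z^4=tz^2.
\end{gather*}
This is a flat double cover of the product of a non-singular curve
with the cone over $E$. The set $P=\{x=y=z=0\}$ is a non-singular
curve in $V_3$, on which $w=0$. For $z\ne0$ put
$(\xi,\eta,\omega)=(x,y,w)/z$. The last two equations become
\begin{equation}\label{chart}
\eta^2=\xi^3-2,\qquad\omega^2+(\xi-3)^2+(\eta-5)^2+z^2=t.
\end{equation}
The derivative by $z$ shows that $V_3$ is non-singular for $z\ne0$.
Outside $P$, a point with $z=0$ has $x=0$ and $w^2=-y^2\ne0$, so the
cone is non-singular and the cover is \'etale there. Along $P$ the
last two equations have zero differential. So the complete
intersection $V_3$ has singular locus $P$, and it is normal by Serre's
criterion. It is connected, since the fibres of the cover through $P$
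are single points.

The real points with $z=0$ lie in $P$. Each real point of $P$ is the
limit for $z\to0$ of the non-singular points
$(u,t,3z,5z,z,z\sqrt{t-z^2})$. So $V_3(\R)$ is regular. Let $V$ be the
product of $V_3$ with $n-3$ copies of the affine unit circle. It is
normal, and $S=V(\R)$ is regular. We now write $P$ for the subvariety
$x=y=z=0$ of $V$, which has codimension two. From \eqref{chart} we
read off the following facts. The functions $t,x,y,z$ are bounded on
$S$. The sets $S\cap\{t\ge\varepsilon\}$ are compact for
$\varepsilon>0$. On the dense subset $S\setminus P$ of $S$, the map
$\psi=(x:y:z)$ tends to $Q$ as $t\to0$.

Suppose that $X$ is an $S$-compatible completion of $V$. We may assume
$X$ normal. Indeed, the complement of the affine variety $V$ in the
normalization of $X$ has pure codimension one. So each of its
components lies over a component of $X\setminus V$, near whose generic
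point the normalization is an isomorphism.

Let $U$ be as in \ref{bdd}, so that $t,x,y,z\in\scrO(U)$, and let $Z$
be a component of $U\setminus V$. On the Zariski dense subset
$\ol S\cap Z(\R)$ of $Z$ we have $t=0$, and $\psi=Q$ wherever $\psi$
is defined. So $t$ vanishes on $Z$ and $\psi$ maps $Z$ to $Q$. Since
$t$ is a unit on $V$, we have $\{t=0\}=U\setminus V$. Hence Lemma
\ref{abel} applies, and $\psi$ is defined on a Zariski neighbourhood
of $U\setminus V$.

The set $P(\R)$ is closed in $V(\R)$ and not compact, while
$\ol S\subset U(\R)$ is compact. So the closure of $P$ meets
$U\setminus V$, and $\psi$ is defined at some point of $P$. At this
point the ideal $(x,y,z)$ is principal. This is impossible, because
its zero set $P$ has codimension two.
\end{proof}

\begin{rem}
It remains open whether a regular \sa\ subset of a \emph{non-singular}
variety of dimension $\ge4$ always has a compatible completion. The
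obstruction above is not available in that case, since a rational map
from a non-singular variety to an elliptic curve is a morphism. The
proof of Theorem \ref{main} does not carry over either. It uses that
$P$ has finitely many points at infinity, and that the discriminant in
Lemma \ref{jung} can be made monomial by blowing up at infinity alone.
\end{rem}


\end{document}
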